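\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\reals}{\Vdash}
\newcommand{\realsg}{\Vdash^{G}}
\newcommand{\iffl}{\leftrightarrow}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\IZFR}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\IZFC}{\ensuremath{\mathrm{IZF}_C}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\val}{\mathit{val}}
\newcommand{\St}{\mathit{St}}

\title{Axiomatizing Program Extraction for IZF\\ via an Inner Model of Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Proofs in the constructive set theory IZF yield programs, and
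through set-theoretic semantics so do proofs in constructive HOL. Many
statements which IZF does not prove have programs as well. We determine
exactly which ones. We give three axioms, forms of Markov's principle,
Church's thesis and Shanin's principle, and show that a sentence of set theory
follows from them over IZF if and only if some program provably realizes it.
This is Troelstra's characterization theorem for full set theory.

The theorem holds with Replacement, with Collection and, after a translation,
for every stronger theory. When programs are verified in classical ZF, the
axioms can be stated with double negation. In this form they derive Collection
from Replacement and have the strength of ZF. In all cases the resulting theory
has the term existence property exactly when the verifying theory has it.
\end{abstract}

\section{Introduction}

Constable and Moczyd\l owski \cite{CM08} extract programs from constructive
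HOL by interpreting it in IZF and invoking the disjunction, numerical existence
and term existence properties. Provability in IZF is thus a sufficient
condition for a specification to have a program. It is far from necessary.
Unbounded search implements Markov's principle, which IZF does not prove.
Moreover, a user of a classical prover is usually willing to verify a program
by classical reasoning. This leads to the converse question: which statements
of set theory have provably correct programs, and can they all be obtained by
extraction from proofs in one constructive theory?

The standard way of saying that a program is correct for a statement is
Kleene's realizability. For arithmetic, Troelstra \cite{Tro73} showed that the
provably realizable sentences are exactly the consequences of the Extended
Church's Thesis. Van Oosten \cite{Oos94} axiomatized realizability for
higher-order arithmetic, where uniformity, Shanin's principle and covers by
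$\lnot\lnot$-separated objects come into play. For set theory, realizability
was developed by Friedman \cite{Fri73a}, Beeson \cite{Bee85} and McCarty
\cite{McC84,McC86}, and many principles are known to be realized; see also
\cite{Rat06,BM11}. There are also external, categorical descriptions of
realizability toposes \cite{Hyl82,Fre19}. We know of no earlier complete list
of axioms for realizability in set theory.

There are two obstacles. First, the analysis of higher types proceeds one type
at a time, while a set-theoretic sentence quantifies over a transfinite
hierarchy. Each set has to be given a name, and the usual way through the limit
stages is Collection. However, Collection destroys the term existence property
\cite{FS85} on which the extraction in \cite{CM08} depends. Second, the
universe in which programs are verified has to be recovered inside the
realizability universe. If the verification is constructive, double negation
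does not recover it.

We overcome the second obstacle by a definable modality $\Box$, whose fixed
points are the propositions carrying no computational information. We overcome
the first by showing that well-founded induction for these propositions implies
induction for all propositions. This yields an inner model $G$, the verifying
universe, and every set turns out to be the value of a name in $G$.

Write \IZFR\ and \IZFC\ for IZF with Replacement and with Collection. Our
theory RST consists of \IZFR\ and three axioms (MP), (CT) and (SH). It has the
following properties:
\begin{enumerate}[$\bullet$]
\item RST proves exactly the sentences which some program realizes provably in
\IZFR. With Collection added, it does the same for \IZFC.
\item The same three axioms, with $\lnot\lnot$ in place of $\Box$, give a
theory RZF which does the same for classical ZF. Although RZF assumes only
Replacement, it proves Collection and is equiconsistent with ZF.
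\item More generally, every extension $\Th$ of \IZFR\ has an explicit
counterpart $\Th^r$ extending RST, which proves exactly the sentences with
programs verifiable in $\Th$.
\item $\Th^r$ has the term existence property if and only if $\Th$ has it. It
has the disjunction and numerical existence properties whenever $\Th$ is
$\Sigma^0_1$-sound, even if $\Th$ is classical.
\end{enumerate}

Several ingredients come from earlier work. Our axioms are set-theoretic forms
of principles known to hold in the effective topos \cite{Hyl82,Oos94}. Over a
classical base, Hyland \cite{Hyl82} recovered ordinary sets in that topos as
the $\lnot\lnot$-sheaves. The class $G$ is a relative of Powell's hereditarily
stable sets \cite{Pow75}. Powell needed an additional axiom of double
complement, studied further in \cite{JH26}; we prove the closure property we
need. The use of the recursion theorem in Lemma \ref{induction} internalizes
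the familiar realizer of $\in$-induction.

Sections \ref{izf} and \ref{realizability} recall IZF and realizability. The
axioms are stated in section \ref{axioms} and shown to be realized in section
\ref{soundness}. We build the inner model in section \ref{inner} and prove
completeness in section \ref{completeness}. Section \ref{extraction} returns
to program extraction.

\section{IZF}\label{izf}

We use intuitionistic first-order logic with $\in$ and $=$. The axioms of
\IZFR\ are Extensionality, Empty Set, Pairing, Infinity, Union, Power Set,
Separation, $\in$-Induction and Replacement:
\[
(\forall x \in a\ \exists ! y.\ \phi) \to \exists b\ \forall x \in a\ \exists y \in b.\ \phi .
\]
Collection is the same schema without uniqueness, and \IZFC\ is \IZFR\ with
Collection. Classical ZF is \IZFR\ with excluded middle. All schemas may have
parameters, and set terms are abbreviations.

Given a relation $\prec$ on a set $X$, a subset $B \subseteq X$ is
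\emph{progressive} if $v \in B$ whenever all $u \prec v$ are in $B$. The
relation is \emph{well-founded} if every progressive subset equals $X$.
Replacement suffices for transitive closures and for definitions by recursion,
both on $\in$ and on well-founded relations.

The letters $e, f, k, m, n$ range over $\nat$. We write $\langle m, n \rangle$
for a primitive recursive pairing bijection, with projections $e_0, e_1$, and
$(x, y)$ for ordered pairs of sets. The result of running the $e$-th machine on
$n$ is $e \cdot n$, and $e \cdot n \conv$ says that it exists. We use the
convention
\[
\theta(e \cdot n) \quad\equiv\quad \exists m.\ e \cdot n \simeq m \land \theta(m).
\]

The following properties of a theory $\Th$ concern sentences.
\begin{enumerate}[$\bullet$]
\item DP: whenever $\Th$ proves $\phi \lor \psi$, it proves one of the disjuncts.
\item NEP: whenever $\Th$ proves $\exists n.\ \phi(n)$, it proves $\phi(k)$ for
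some numeral $k$.
\item TEP: whenever $\Th$ proves $\exists x.\ \phi(x)$, there is a formula
$\delta(x)$ such that $\Th$ proves $\exists ! x.\ \delta(x)$ and
$\forall x.\ \delta(x) \to \phi(x)$.
\end{enumerate}
In a signature with terms for Replacement and Union, such as that of
\cite{CM08}, a set defined by $\delta$ is the value of a term. Myhill
\cite{Myh73} proved TEP for \IZFR. Friedman and \v{S}\v{c}edrov \cite{FS85}
showed that it fails for \IZFC, so Replacement alone does not imply Collection.

\section{Realizability}\label{realizability}

We use McCarty's realizability \cite{McC84,McC86} and work in \IZFR. A
\emph{name} is, recursively, a set of pairs $(n, b)$ where $b$ is a name. If
$(n, b) \in a$, we call $b$ a \emph{constituent} of $a$. In the following
clauses $a, b, c$ range over names.
\begin{enumerate}[$\bullet$]
\item $e \reals a \in b$ iff there is $c$ such that $(e_0, c) \in b$ and $e_1 \reals a = c$.
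\item $e \reals a = b$ iff $e_0 \cdot n \reals c \in b$ for all $(n, c) \in a$,
and $e_1 \cdot n \reals c \in a$ for all $(n, c) \in b$.
\item $e \reals \bot$ never holds.
\item $e \reals \phi \land \psi$ iff $e_0 \reals \phi$ and $e_1 \reals \psi$.
\item $e \reals \phi \lor \psi$ iff $e_0 = 0$ implies $e_1 \reals \phi$, and
$e_0 \neq 0$ implies $e_1 \reals \psi$.
\item $e \reals \phi \to \psi$ iff $e \cdot n \reals \psi$ whenever $n \reals \phi$.
\item $e \reals \forall x.\ \phi(x)$ iff $e \reals \phi(a)$ for all $a$.
\item $e \reals \exists x.\ \phi(x)$ iff $e \reals \phi(a)$ for some $a$.
\end{enumerate}
A formula with names as parameters is \emph{realizable} if it has a realizer.
We write $a \sim b$ if $a = b$ is realizable. This relation is symmetric, as we
can swap $e_0$ and $e_1$.

\begin{definition}
A theory $\Th$ extending \IZFR\ \emph{realizes} a sentence $\phi$ if there is a
numeral $k$ such that $\Th$ proves $k \cdot 0 \reals \phi$. We call $k$ a
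\emph{program} for $\phi$.
\end{definition}

The next lemma will twice take the place of Collection. For a name $a$, define
by recursion
\[
L(a) = P\Bigl(\nat \times \bigcup \{ L(c)\ |\ c \mbox{ is a constituent of } a \}\Bigr).
\]

\begin{lemma}\label{bound}
If $a \sim b$, then $b \in L(a)$.
\end{lemma}
\begin{proof}
By induction on $a$. If $(n, d) \in b$, then $d \in a$ is realizable, so
$c \sim d$ for some constituent $c$ of $a$. By the inductive hypothesis
$d \in L(c)$.
\end{proof}

Let $\ov{n} = \{ (k, \ov{k})\ |\ k < n \}$ and
$\ov{\nat} = \{ (n, \ov{n})\ |\ n \in \nat \}$.

\begin{thm}[\cite{Fri73a,McC84,Rat06}]\label{mccarty}
Let $\Th$ extend \IZFR. The sentences which $\Th$ realizes include the axioms
of \IZFR\ and are closed under intuitionistic consequence, with programs
computed from proofs. Moreover, \IZFC\ realizes Collection.
\end{thm}
\begin{proof}
The theorem is usually stated for \IZFC, so we check that its first part does
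not need Collection. The standard realizers for logic, equality, Extensionality
and $\in$-Induction need only the recursion theorem and $\in$-induction. Empty
Set and Infinity are witnessed by $\emptyset$ and $\ov{\nat}$, and Separation by
\[
a_\phi = \{ (\langle k, f \rangle, c)\ |\ (k, c) \in a \land f \reals \phi(c) \}.
\]
For Pairing, Union and Power Set it then suffices to name supersets. We take
$\{0\} \times Y$, where $Y$ is, respectively, $\{a, b\}$, the set of
constituents of constituents of $a$, and $P(\nat \times C)$ with $C$ the set of
constituents of $a$. In the last case, a realizer of $d \subseteq a$ yields a
realizer of $d = a_\phi$ for $\phi(x) \equiv x \in d$, and
$a_\phi \subseteq \nat \times C$.

For Replacement, a realizer of the premise lets us compute from $k$ a number
$f_k$ such that, for every $(k, c) \in a$, the class
\[
Y_{k,c} = \{ d\ |\ f_k \reals \phi(c, d) \land \forall z.\ \phi(c, z) \to z = d \}
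\]
is inhabited. Any two of its members are related by $\sim$, so it is a set by
Lemma \ref{bound}. By Replacement the union $Y$ of these sets exists, and
$\{0\} \times Y$ witnesses the conclusion.
\end{proof}

Realizers do not depend on the instances of quantifiers. Thus if \IZFR\ proves
$\phi \to \psi$, one algorithm turns realizers of $\phi$ into realizers of
$\psi$, whatever names are substituted for the free variables. We use this
without mention. We say that a formula is \emph{uniformly realized} if one
number, given by a fixed program, realizes it for all parameters under
discussion. For example, a fixed number $i$ realizes $a = a$ for all $a$. We
also use two standard facts about numerals \cite{McC84}:
\begin{enumerate}[$\bullet$]
\item $\ov{\nat}$ is realized to be the set of natural numbers. So from a
realizer of $a \in \nat$ we compute $n$ and a realizer of $a = \ov{n}$, and
from $n$ we compute a realizer of $\ov{n} \in \nat$.
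\item A $\Sigma^0_1$ formula $\sigma(\ov{n_1}, \ldots, \ov{n_l})$ is realizable
iff $\sigma(n_1, \ldots, n_l)$ holds, and then a realizer can be computed from
$n_1, \ldots, n_l$.
\end{enumerate}

\section{The axioms}\label{axioms}

\subsection{The modality}

We treat a set $q \subseteq 1$ as the proposition $0 \in q$. Call $q$
\emph{inert} if for every $Q \subseteq \nat$,
\[
(q \to \exists n.\ n \in Q) \to \exists e.\ (q \to e \cdot 0 \in Q).
\]
Informally, whatever can be computed from evidence for $q$ can be computed
without it. Define
\[
\Box \phi \quad\equiv\quad \forall q \subseteq 1.\ \bigl(q \mbox{ is inert} \land (\phi \to q)\bigr) \to q.
\]
Two laws are immediate from the form of the definition:
\[
\phi \to \Box\phi, \qquad\qquad (\phi \to \Box\psi) \to (\Box\phi \to \Box\psi).
\]
A formula $\phi$ is \emph{stable} if $\Box\phi \to \phi$. By the two laws,
$\Box\phi$ is stable, and in proving a stable formula we may remove $\Box$ from
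the front of any hypothesis. Hence stable formulas are closed under $\land$,
$\forall$ and implications with arbitrary premises.

A subset $B \subseteq A$ is \emph{stable in $A$} if $x \in B$ is stable for all
$x \in A$. The set of all such subsets is $\St(A)$. A set $A$ is
\emph{separated} if $x = y$ is stable for all $x, y \in A$. By Extensionality,
$\St(A)$ is always separated.

\subsection{The theories RST and RZF}

\begin{definition}
\emph{Recursive set theory}, RST, is \IZFR\ with the following axioms.
\begin{enumerate}[(1)]
\item (MP) $\Box(e \cdot n \conv) \to e \cdot n \conv$.
\item (CT) For all formulas $\phi$ and $\psi$,
\[
\bigl(\forall x\, \forall n.\ \Box\phi(x, n) \to \exists m.\ \psi(x, n, m)\bigr) \to
\exists e\, \forall x\, \forall n.\ \Box\phi(x, n) \to \psi(x, n, e \cdot n).
\]
\item (SH) If $A$ is separated and $B \subseteq A$, then there is
$R \in \St(A \times \nat)$ such that
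$B = \{ x \in A\ |\ \exists n.\ (x, n) \in R \}$.
\end{enumerate}
The theory RZF is defined in the same way, with $\lnot\lnot$ in place of $\Box$
throughout, including the notions of stable and separated.
\end{definition}

In (CT) the variable $x$ ranges over all sets, and $e$ does not depend on it.
So (CT) combines the Extended Church's Thesis with the uniformity principle. In
RZF, (MP) is the usual Markov's principle, and (SH) for $A = \nat$ is the usual
Shanin's principle.

\begin{lemma}[RST]\label{basic}
\hfill
\begin{enumerate}[(1)]
\item $\bot$ is stable, and so is equality of natural numbers.
\item If $\theta(m)$ is stable for all $m$, then $\theta(e \cdot n)$ is stable.
\item If $\theta(x)$ is stable for all $x$, then $\exists x.\ \theta(x)$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply (MP) to a divergent computation; the second claim follows by
decidability. For (2), assume $\Box\theta(e \cdot n)$. By (MP), $e \cdot n$ has
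a value $m$. Then $\Box\theta(m)$, so $\theta(m)$.

For (3), (SH) with $A = 1$ gives $Q \in \St(\nat)$ such that
$\exists x.\ \theta(x)$ iff $\exists m.\ m \in Q$. By (CT) there is $e$ such
that $\theta(x) \to e \cdot 0 \in Q$ for all $x$. The formula $e \cdot 0 \in Q$
is stable by (2), so it follows from $\Box \exists x.\ \theta(x)$. It in turn
implies $\exists x.\ \theta(x)$.
\end{proof}

The definition of $\Box$ is forced by the axioms. We state this for double
negation, although the proof applies to any operation obeying the two laws.

\begin{lemma}\label{unique}
RZF has the same theorems as RST with the schema $\lnot\lnot\phi \to \Box\phi$.
\end{lemma}
\begin{proof}
It suffices to show that both theories prove $\Box\phi \iffl \lnot\lnot\phi$.
For the second, use Lemma \ref{basic}(1). Now work in RZF. If
$\lnot\lnot q \to q$, then $q$ is inert by (CT). Conversely, let $q$ be inert.
By (SH), $q$ is equivalent to $\exists n.\ n \in Q$ for a $\lnot\lnot$-stable
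$Q \subseteq \nat$. So for some $e$ it is equivalent to $e \cdot 0 \in Q$,
which is $\lnot\lnot$-stable by (MP). Thus $\Box\phi$ is the least
$\lnot\lnot$-stable proposition implied by $\phi$, which is $\lnot\lnot\phi$.
\end{proof}

\section{Soundness}\label{soundness}

In this section we work in \IZFR. We first show that $\Box\phi$ expresses the
bare existence of a realizer of $\phi$.

\begin{lemma}\label{box}
There is a fixed number $r$ such that for any formula $\phi$ with names as
parameters:
\begin{enumerate}[(1)]
\item If $\phi$ is realizable, then $r \reals \Box\phi$.
\item If $\Box\phi$ is realizable, then so is $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose we are given realizers showing that a name $q$ is an inert
subset of $1$ and that $\phi \to 0 \in q$. Then $0 \in q$ is realizable, and we
have to compute a realizer. Let
\[
Q = \{ (n, \ov{n})\ |\ n \reals 0 \in q \}.
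\]
The formulas $Q \subseteq \nat$ and $0 \in q \to \exists n.\ n \in Q$ are
uniformly realized. From the realizer of inertness we therefore compute a
number $e$ such that $0 \in q \to \ov{e} \cdot 0 \in Q$ is realizable. Hence so
is $\ov{e} \cdot 0 \in Q$. This means that $e \cdot 0$ converges to some $n$
with $n \reals 0 \in q$. The algorithm $r$ returns this $n$.

For (2), let $q = \{ (0, \emptyset)\ |\ \phi \mbox{ is realizable} \}$. Then
$q \subseteq 1$ is realized. The formula $0 \in q$ is realizable iff $\phi$ is,
and in that case it is realized by a fixed number $u$. So $\phi \to 0 \in q$ is
realized by a constant function. To realize that $q$ is inert, take realizers
of $Q \subseteq \nat$ and of $0 \in q \to \exists n.\ n \in Q$. Let $e$ be an
index of the machine which applies the latter to $u$ and reads off $n$. If
$0 \in q$ has any realizer, this computation converges and also supplies a
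realizer of $\ov{n} \in Q$. We thus obtain a realizer of
$0 \in q \to \ov{e} \cdot 0 \in Q$. Consequently, a realizer of $\Box\phi$
yields a realizer of $0 \in q$, so $\phi$ is realizable.
\end{proof}

\begin{thm}[Soundness]\label{sound}
\IZFR\ realizes every theorem of RST.
\end{thm}
\begin{proof}
By Theorem \ref{mccarty}, only the three new axioms remain.
\begin{enumerate}[$\bullet$]
\item (MP) If $\Box(\ov{e} \cdot \ov{n} \conv)$ is realized, then
$e \cdot n \conv$ by Lemma \ref{box}. A realizer of this true $\Sigma^0_1$
formula is computed from $e$ and $n$.

\item (CT) Take a realizer of the premise. Given $n$, apply it to a realizer of
$\ov{n} \in \nat$ and to $r$. From the result read off a number $g(n)$ and a
realizer $g'(n)$. The partial functions $g, g'$ are computable. By Lemma
\ref{box}, for any name $a$ such that $\Box\phi(a, \ov{n})$ is realizable, both
converge at $n$ and $g'(n) \reals \psi(a, \ov{n}, \ov{g(n)})$. Let $e$ be an
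index of $g$. As $e \cdot n \simeq g(n)$ is then a true $\Sigma^0_1$ formula,
we can compute a realizer of $\psi(a, \ov{n}, \ov{e} \cdot \ov{n})$ from $n$.
This realizes the conclusion.

\item (SH) Take names $A, B$ and realizers showing that $A$ is separated and
$B \subseteq A$. Let $D$ be a name for which $D = A \times \nat$ is uniformly
realized. Let $C$ be the class of names $z$ such that, for some $n$ and some
name $a$,
\[
n \reals a \in B \quad\mbox{and}\quad z = (a, \ov{n}) \mbox{ is realizable}.
\]
Here the ordered pair is formed inside the formula. Put
$R = \{ (k, z) \in D\ |\ z \in C \}$. Since $C$ is closed under $\sim$,
\[
e \reals z \in R \quad\mbox{iff}\quad e \reals z \in D \mbox{ and } z \in C. \tag{$*$}
\]
So $R \subseteq D$ is realized by the identity. If $e \reals z \in D$ and
$\Box(z \in R)$ is realizable, then $z \in C$ by Lemma \ref{box} and $(*)$, so
$e \reals z \in R$. Hence the stability of $R$ in $D$ is uniformly realized.

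Suppose $n \reals x \in B$. From $n$ we compute a realizer of
$\exists z.\ z = (x, \ov{n}) \land z \in D$. Any witness $z$ lies in $C$, so by
$(*)$ the same number realizes this formula with $R$ in place of $D$.

Conversely, suppose we have realizers of $x \in A$ and
$\exists n.\ (x, n) \in R$. We compute $n$ such that $(x, \ov{n}) \in R$ is
realizable. By $(*)$ and injectivity of pairing, there is a name $a \sim x$
with $n \reals a \in B$. From $n$ we compute a realizer of $a \in A$. Also
$r \reals \Box(a = x)$. The realizer of separatedness now gives a realizer of
$a = x$, and hence one of $x \in B$. No step of this computation depends on $a$.
\qedhere
\end{enumerate}
\end{proof}

\section{The inner model}\label{inner}

We now look for the verifying universe inside RST. Until section \ref{ground}
we work in RST, so Collection is not available.

\subsection{Induction}

\begin{lemma}\label{induction}
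Let $X = \St(T)$ for a set $T$, and let $\prec$ be a relation on $X$. If every
progressive member of $\St(X)$ equals $X$, then $\prec$ is well-founded.
\end{lemma}
\begin{proof}
Let $B \subseteq X$ be progressive. As $X$ is separated, (SH) gives
$R \in \St(X \times \nat)$ whose projection is $B$. For $v \in X$, let
\[
\chi(v, k) \quad\equiv\quad \forall u \in X.\ u \prec v \to (u, k \cdot 0) \in R.
\]
This formula is stable by Lemma \ref{basic}(2). It implies that all
$u \prec v$ are in $B$, so that $\exists m.\ (v, m) \in R$. The operation
$x \mapsto \{ t \in T\ |\ \Box(t \in x) \}$ maps the universe onto $X$, so we
may apply (CT) with $v$ in the role of $x$. We get $e$ such that for all
$v \in X$ and all $k$,
\[
\chi(v, k) \to (v, e \cdot k) \in R.
\]
By the recursion theorem, take $k$ with $k \cdot 0 \simeq e \cdot k$. Then
$Z = \{ v \in X\ |\ (v, k \cdot 0) \in R \}$ is progressive. It is also stable
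in $X$, so $Z = X$. Since $Z \subseteq B$, the claim follows.
\end{proof}

\subsection{The definition of the model}

\begin{definition}
A transitive set $K$ is \emph{complete} if $x \in y$ is stable for all
$x, y \in K$, and for every set $y$ with $\Box(y \in K)$ there is $t \in K$
with $\Box(y = t)$. The class $G$ is the union of all complete sets.
\end{definition}

Clearly $G$ is transitive.

\begin{lemma}\label{atomicstable}
For $x, x' \in G$, the formulas $x = x'$ and $x \in x'$ are stable.
\end{lemma}
\begin{proof}
Let $K, K'$ be complete. We show by $\in$-induction on $x \in K$ that
$\Box(x = x')$ implies $x = x'$ for all $x' \in K'$.

Suppose $y \in x$. Then $\Box(y \in x')$, so $\Box(y \in K')$, and there is
$y' \in K'$ with $\Box(y = y')$. By the inductive hypothesis $y = y'$.
Membership is stable in $K'$, so $y \in x'$. Suppose next that $y' \in x'$. In
the same way we find $y \in K$ with $\Box(y = y')$. Then $\Box(y \in x)$, so
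$y \in x$, and the inductive hypothesis gives $y = y'$. Thus $x = x'$.

Finally, let $\Box(x \in x')$. There is $t \in K'$ with $\Box(x = t)$, so
$x = t$. Hence $x \in K'$, and so $x \in x'$.
\end{proof}

The next lemma is the main closure property of $G$.

\begin{lemma}[Hull Lemma]\label{hull}
For every set $s \subseteq G$ there is a unique $h(s) \in G$ such that for all
$y \in G$, $y \in h(s)$ iff $\Box(y \in s)$.
\end{lemma}
\begin{proof}
Uniqueness follows from transitivity of $G$. Let $T \subseteq G$ be a
transitive set including $s$, and let $X = \St(T)$. By Lemma
\ref{atomicstable}, $T \subseteq X$. For $u, v \in X$, define $u \prec v$ iff
$\Box(u \in v)$.

We claim that $\prec$ is well-founded. Let $Z \in \St(X)$ be progressive. If
$v \in X$ and $v \subseteq Z$, then $u \prec v$ implies $\Box(u \in Z)$ and so
$u \in Z$; therefore $v \in Z$. By $\in$-induction this gives $T \subseteq Z$,
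and one more application gives $X \subseteq Z$. Lemma \ref{induction} proves
the claim. We can thus define by recursion
\[
\pi(v) = \{ \pi(u)\ |\ u \in X \land u \prec v \} \qquad (v \in X).
\]
The function $\pi$ has the following properties.
\begin{enumerate}[$\bullet$]
\item $\pi(t) = t$ for $t \in T$. Indeed, let $t$ belong to a complete set $K$
and let $u \prec t$. Then $\Box(u \in K)$, so there is $y \in K$ with
$\Box(u = y)$. We get $\Box(y \in t)$, so $y \in t \subseteq X$. As $X$ is
separated, $u = y$. Thus the $\prec$-predecessors of $t$ are exactly its
elements, and we conclude by $\in$-induction.

\item $T \cap \pi(v) = v$ for $v \in X$. If $t \in v$, then $t \prec v$, so
$t = \pi(t) \in \pi(v)$. Conversely, let $t \in T$ be $\pi(u)$ with
$u \prec v$. Since $t \in v$ is stable, we may assume $u \in v$. Then $u \in T$,
so $t = u \in v$.

\item The range $K$ of $\pi$ is complete. It is transitive by the definition of
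$\pi$. By the previous item $\pi$ is injective, so $\pi(u) \in \pi(v)$ is
equivalent to the stable formula $u \prec v$. Suppose $\Box(y \in K)$ and put
$v = \{ t \in T\ |\ \Box(t \in y) \} \in X$. If $y = \pi(w)$, then $v = w$ by
the previous item. Hence $\Box(y = \pi(v))$.
\end{enumerate}
Now let $v = \{ t \in T\ |\ \Box(t \in s) \}$ and $h(s) = \pi(v) \in G$. We
have $s \subseteq v \subseteq h(s)$. So for $y \in G$, $\Box(y \in s)$ implies
$y \in h(s)$ by Lemma \ref{atomicstable}. Conversely, if $y = \pi(u)$ with
$u \prec v$, then $\Box(u \in s)$. As $\pi$ fixes the elements of $s$, we get
$\Box(y \in s)$.
\end{proof}

Define $\rho(x) = h(\{ \rho(y)\ |\ y \in x \})$ by $\in$-recursion. Since
$h(a) = a$ for $a \in G$, the operation $\rho$ maps the universe onto $G$ and
fixes $G$ pointwise. By substituting $\rho(x)$ for $x$, \emph{we may use (CT)
and Lemma \ref{basic}(3) with $x$ ranging over $G$}.

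\subsection{The properties of the model}

For a formula $\theta$, let $\theta^G$ result from restricting all quantifiers
to $G$ and putting $\Box$ in front of every disjunction. Its free variables are
understood to range over $G$. For a set of sentences $\Gamma$, let
$\Gamma^G = \{ \theta^G\ |\ \theta \in \Gamma \}$. Define $\nu : \nat \to G$
and $w \in G$ by
\[
\nu(0) = h(\emptyset) = \emptyset, \qquad
\nu(n + 1) = h(\nu(n) \cup \{ \nu(n) \}), \qquad
w = h(\{ \nu(n)\ |\ n \in \nat \}).
\]

\begin{thm}\label{interp}
RST proves that each $\theta^G$ is stable. If $\IZFR + \Gamma$ proves a
sentence $\theta$, then $\mathrm{RST} + \Gamma^G$ proves $\theta^G$.
\end{thm}
\begin{proof}
Stability follows by induction on $\theta$ from Lemmas \ref{basic} and
\ref{atomicstable}. The translation preserves the rules of logic. The only one
affected is disjunction elimination, and its conclusion is stable. We go
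through the axioms.
\begin{enumerate}[$\bullet$]
\item Extensionality and $\in$-Induction are inherited, because $G$ is
transitive. Empty Set is witnessed by $\nu(0)$.
\item Pairing is witnessed by $h(\{a, b\})$, whose elements are the $y \in G$
with $\Box(y = a \lor y = b)$.
\item Union, Power Set and Separation are witnessed by $h(\bigcup a)$,
$h(P(a) \cap G)$ and $h(\{ y \in a\ |\ \theta^G(y) \})$. In each case
membership of $y \in G$ in the argument of $h$ is expressed by the required
translated formula. That formula is stable, so $h$ adds nothing.
\item Replacement. The translated premise says that for each $x \in a$ there is
a unique $y \in G$ with $\theta^G(x, y)$. By Replacement these $y$ form a set
$s \subseteq G$, and $h(s)$ is a witness.
\item Infinity. We have $\nu(0) \in w$. The statement that $y \in w$ has a
successor in $w$, in the sense of $G$, is stable. So we may assume
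$y = \nu(n)$, and then $\nu(n + 1)$ is that successor. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{numbers}
In the sense of $G$, $w$ is the set of natural numbers. The map $\nu$ is
injective and commutes with each primitive recursive function. Moreover:
\begin{enumerate}[(1)]
\item $(\forall x \in \nat.\ \theta(x))^G$ iff $\forall n.\ \theta^G(\nu(n))$.
\item $(\exists x \in \nat.\ \theta(x))^G$ iff $\Box \exists n.\ \theta^G(\nu(n))$.
\item $(\theta(x \cdot y))^G$ holds at $x = \nu(e)$, $y = \nu(n)$ iff
$\exists m.\ e \cdot n \simeq m \land \theta^G(\nu(m))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any set inductive in the sense of $G$ contains all $\nu(n)$, so by stability it
includes $w$. This gives the first claim. The Peano axioms and the defining
equations of primitive recursive functions hold in $G$, and equality in $G$ is
true equality. The claims about $\nu$ follow by induction. Items (1) and (2)
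follow from the definition of $w$ and stability. By (2) and Kleene's normal
form, the left side of (3) is equivalent to $\Box$ of the right side. The right
side is stable by Lemma \ref{basic}(2).
\end{proof}

\subsection{The model under realizability}\label{ground}

We return to \IZFR\ and check that, under realizability, $G$ is a copy of the
original universe. For a set $x$ and a name $a$, define by recursion
\[
\check{x} = \{ (0, \check{y})\ |\ y \in x \}, \qquad
|a| = \{ |b|\ |\ b \mbox{ is a constituent of } a \}.
\]

\begin{lemma}[\IZFR]\label{checks}
\hfill
\begin{enumerate}[(1)]
\item $\check{x} \sim \check{y}$ iff $x = y$, and $\check{x} \in \check{y}$ is
realizable iff $x \in y$.
\item $\check{x} \in G$ is uniformly realized.
\item If $a \in G$ is realizable, then $a \sim \check{x}$ for $x = |a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $|\check{x}| = x$, and $a \sim b$ implies $|a| = |b|$. If
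$x \in y$, then $\langle 0, i \rangle \reals \check{x} \in \check{y}$. This
proves (1).

For (2), take a transitive set $T$ containing $x$. It suffices to realize
uniformly that $\check{T}$ is complete. A realizer of $a \in \check{T}$
contains a realizer of $a = \check{y}$ for some $y \in T$, so we need only
treat elements of the form $\check{y}$. Transitivity is realized because
$\check{y} \subseteq \check{T}$ holds literally. If
$\Box(\check{y} \in \check{z})$ is realized, then $y \in z$ by Lemma \ref{box}
and (1), so $\langle 0, i \rangle \reals \check{y} \in \check{z}$. If
$\Box(b \in \check{T})$ is realized, then $b \sim \check{y}$ for some
$y \in T$. Then $\langle 0, i \rangle \reals \check{y} \in \check{T}$ and
$r \reals \Box(b = \check{y})$.

We prove (3) by induction on $a$. For a constituent $b$ of $a$, the formula
$b \in a$ is realizable, hence so is $b \in G$. Thus $b \sim \check{y}$ for
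$y = |b|$. It follows that for every name $d$, $d \in a$ is realizable iff
$d \in \check{x}$ is. By Lemma \ref{box}, the formulas
$\forall y \in a.\ \Box(y \in \check{x})$ and
$\forall y \in \check{x}.\ \Box(y \in a)$ are realized. By Lemma
\ref{atomicstable}, RST proves that two members of $G$ so related are equal.
Theorem \ref{sound} gives $a \sim \check{x}$.
\end{proof}

\begin{lemma}[\IZFR]\label{groundtruth}
For each formula $\theta$, $\theta(x_1, \ldots, x_l)$ holds iff
$\theta^G(\check{x}_1, \ldots, \check{x}_l)$ is realizable. In that case it is
uniformly realized.
\end{lemma}
\begin{proof}
RST proves that $\theta^G$ is stable for parameters in $G$. By Theorem
\ref{sound} and Lemma \ref{box}, there is an algorithm $S_\theta$ which takes
realizers of $a_1, \ldots, a_l \in G$ and returns a realizer of
$\theta^G(a_1, \ldots, a_l)$, provided one exists. Together with Lemma
\ref{checks}(2), this gives the last claim. We prove the equivalence by
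induction. Case $\theta$ of:
\begin{enumerate}[$\bullet$]
\item An atomic formula. Use Lemma \ref{checks}(1). The cases of $\bot$ and
$\land$ are immediate.
\item $\theta_1 \lor \theta_2$. By Lemma \ref{box}, $\theta^G$ is realizable
iff $\theta_1^G$ or $\theta_2^G$ is.
\item $\theta_1 \to \theta_2$. Suppose $\theta$ holds. If $\theta_1^G$ has a
realizer, then $\theta_1$ holds, so $\theta_2$ holds, and $S_{\theta_2}$
returns a realizer of $\theta_2^G$. This realizes $\theta^G$. The converse
follows from the inductive hypothesis by application.
\item $\exists y.\ \theta_1$. Use Lemma \ref{checks}(2) for one direction and
Lemma \ref{checks}(3) for the other.
\item $\forall y.\ \theta_1$. Suppose $\theta$ holds and take a realizer of
$a \in G$. By Lemma \ref{checks}(3) and the inductive hypothesis,
$\theta_1^G(a)$ is realizable, so $S_{\theta_1}$ returns a realizer. The
converse follows from Lemma \ref{checks}(2). \qedhere
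\end{enumerate}
\end{proof}

\section{Completeness}\label{completeness}

\subsection{Every set has a name}

We work in RST again. By Theorem \ref{interp}, section \ref{realizability} can
be carried out inside $G$. A \emph{$G$-name} is an element of $G$ which is a
name in the sense of $G$. In this section $a, b, c, d$ range over $G$-names. We
write
\[
b \in_n a \ \mbox{ for } \ ((x, b) \in a)^G \mbox{ at } x = \nu(n),
\qquad\quad
e \realsg \phi \ \mbox{ for } \ (x \reals \phi)^G \mbox{ at } x = \nu(e).
\]
These formulas are stable, as is being a $G$-name. By Lemma \ref{numbers},
$\realsg$ satisfies all eight clauses of section \ref{realizability} literally,
with the true natural numbers, with quantifiers over $G$-names, and with
$c \in_n a$ in place of $(n, c) \in a$.

If $b \in_n a$, then $b \in \bigcup\bigcup a$. So we can define by recursion
\[
\val(a) = \{ \val(b)\ |\ \exists n.\ b \in_n a \}.
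\]
The quantifier $\exists n$ is taken outside $G$, so values of $G$-names need
not lie in $G$.

\begin{lemma}\label{atomic}
$\val(a) = \val(b)$ iff $\exists e.\ e \realsg a = b$. Likewise,
$\val(a) \in \val(b)$ iff $\exists e.\ e \realsg a \in b$.
\end{lemma}
\begin{proof}
The second claim follows from the first and the clause for $\in$. We prove the
first by induction on $a$, for all $b$.

Let $c \in_n a$. Then $\val(c) \in \val(b)$ iff $\val(c) = \val(d)$ for some
$m$ and $d \in_m b$. By the inductive hypothesis this holds iff
$\exists f.\ f \realsg c \in b$. Similarly, let $d \in_m b$. By the inductive
hypothesis for the constituents of $a$, and symmetry of realizable equality,
$\val(d) \in \val(a)$ iff $\exists f.\ f \realsg d \in a$. Thus
$\val(a) = \val(b)$ is equivalent to the conjunction of
\[
\forall c\, \forall n.\ c \in_n a \to \exists f.\ f \realsg c \in b
\quad\mbox{and}\quad
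\forall d\, \forall m.\ d \in_m b \to \exists f.\ f \realsg d \in a.
\]
The premises are stable. By (CT), the conjunction holds iff there are indices
$e_0$ and $e_1$ which compute such $f$ from $n$ and from $m$, respectively.
This says that $\langle e_0, e_1 \rangle \realsg a = b$.
\end{proof}

\begin{lemma}\label{onto}
Every set is the value of a $G$-name.
\end{lemma}
\begin{proof}
By $\in$-induction, suppose every $y \in x$ is a value. Fix $y \in x$, and let
$y = \val(c)$. If also $y = \val(b)$, then $c \sim b$ holds in $G$ by Lemma
\ref{atomic}. By Lemma \ref{bound}, applied in $G$, $b$ belongs to the set
$L(c)$ of $G$. So the $G$-names with value $y$ form a set. This set is
determined by $y$, and therefore by Replacement and Union
\[
B = \{ b\ |\ \val(b) \in x \}
\]
is a set. Let $A = h(B)$. It is separated by Lemma \ref{atomicstable}, and its
elements are $G$-names by stability. By (SH) there is
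$R \in \St(A \times \nat)$ whose projection is $B$.

Let $s$ be the set of ordered pairs, in the sense of $G$, of $\nu(n)$ and $b$,
where $(b, n) \in R$. Put $a = h(s)$. The statement that a given element of $G$
is a pair of a number and a name, in the sense of $G$, is stable. It holds of
all elements of $s$, hence of all elements of $a$. So $a$ is a $G$-name. By
injectivity of $\nu$ and of pairing, $b \in_n a$ iff $\Box((b, n) \in R)$. The
latter formula implies $b \in A$, so it is equivalent to $(b, n) \in R$. Hence
$\val(a) = \{ \val(b)\ |\ b \in B \} = x$.
\end{proof}

\subsection{Truth is realizability}

\begin{thm}\label{truth}
For each formula $\phi(x_1, \ldots, x_l)$, RST proves that for all $G$-names
$a_1, \ldots, a_l$,
\[
\phi(\val(a_1), \ldots, \val(a_l)) \iffl \exists e.\ e \realsg \phi(a_1, \ldots, a_l).
\]
\end{thm}
\begin{proof}
By induction on $\phi$, suppressing the parameters. Case $\phi$ of:
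\begin{enumerate}[$\bullet$]
\item An atomic formula. This is Lemma \ref{atomic}.
\item $\bot$, $\phi_1 \land \phi_2$ or $\phi_1 \lor \phi_2$. Use the clauses for
$\realsg$, the inductive hypothesis and decidability of $e_0 = 0$.
\item $\phi_1 \to \phi_2$. By the inductive hypothesis, $\phi$ is equivalent to
$\forall n.\ (n \realsg \phi_1) \to \exists m.\ m \realsg \phi_2$. The premise
is stable, so by (CT) this holds iff some $e$ computes $m$ from $n$. That is
the clause for $e \realsg \phi$.
\item $\exists x.\ \phi_1(x)$. By Lemma \ref{onto} and the inductive
hypothesis, $\phi$ is equivalent to $\exists a\, \exists e.\ e \realsg \phi_1(a)$,
and so to $\exists e.\ e \realsg \phi$.
\item $\forall x.\ \phi_1(x)$. By Lemma \ref{onto} and the inductive
hypothesis, $\phi$ is equivalent to $\forall a\, \exists m.\ m \realsg \phi_1(a)$.
This clearly follows from $e \realsg \phi$. Conversely, being a $G$-name is
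stable, so (CT) gives $f$ such that $f \cdot 0 \realsg \phi_1(a)$ for all $a$.
Since $\emptyset$ is a $G$-name, $f \cdot 0$ has a value $e$, and
$e \realsg \phi$. \qedhere
\end{enumerate}
\end{proof}

We can now state the main result. For any set $\Gamma$ of sentences of set
theory and $\Th = \IZFR + \Gamma$, let
\[
\Th^r = \mathrm{RST} + \Gamma^G.
\]

\begin{thm}[Characterization]\label{main}
For every sentence $\phi$:
\begin{enumerate}[(1)]
\item $\Th^r$ proves $\phi$ iff $\Th$ realizes $\phi$.
\item $\Th^r$ proves $\Box\phi$ iff $\Th$ proves $\exists e.\ e \reals \phi$.
\item $\Th^r$ proves $\phi^G$ iff $\Th$ proves $\phi$.
\end{enumerate}
All the translations between proofs and programs are effective.
\end{thm}
\begin{proof}
By Theorem \ref{sound} and Lemma \ref{groundtruth}, $\Th$ realizes the axioms
of $\Th^r$, and hence its theorems. This gives the left-to-right direction of
(1). With Lemmas \ref{box} and \ref{groundtruth} it gives the same direction of
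(2) and (3).

The right-to-left direction of (3) is Theorem \ref{interp}. Suppose $\Th$
proves $k \cdot 0 \reals \phi$. Then $\Th^r$ proves
$(k \cdot 0 \reals \phi)^G$. By Lemma \ref{numbers}(3) it proves
$\exists e.\ e \realsg \phi$, and by Theorem \ref{truth} it proves $\phi$. If
$\Th$ proves only $\exists e.\ e \reals \phi$, then Lemma \ref{numbers}(2)
yields $\Box \exists e.\ e \realsg \phi$, and so $\Box\phi$.
\end{proof}

For the three standard theories, $\Th^r$ can be described without mentioning $G$.

\begin{corollary}\label{three}
Let $\phi$ be a sentence.
\begin{enumerate}[(1)]
\item \IZFR\ realizes $\phi$ iff RST proves $\phi$.
\item \IZFC\ realizes $\phi$ iff RST with Collection proves $\phi$.
\item ZF realizes $\phi$ iff RZF proves $\phi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) is the case of empty $\Gamma$.

For (2), $(\IZFC)^r$ proves Collection by Theorems \ref{mccarty} and
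\ref{main}. Conversely, over RST, Collection implies its translation: if $b$
collects witnesses from $G$, so does $h(b \cap G)$.

For (3), ZF proves that if $\lnot\lnot\psi$ is realizable, then so is $\psi$.
By Lemma \ref{box} it realizes the schema $\lnot\lnot\psi \to \Box\psi$, which
is therefore provable in $\mathrm{ZF}^r$. Conversely, this schema implies
$\Box(\theta^G \lor \lnot\theta^G)$, the translation of excluded middle. Now
apply Lemma \ref{unique}.
\end{proof}

\begin{corollary}\label{strength}
RZF proves Collection. It is equiconsistent with ZF and has the same $\Pi^0_2$
theorems.
\end{corollary}
\begin{proof}
ZF extends \IZFC, so it realizes Collection. It realizes $\bot$ iff it is
inconsistent. Finally, by the facts about numerals in section
\ref{realizability}, ZF realizes a $\Pi^0_2$ sentence iff it proves it. Apply
Corollary \ref{three}(3) in each case.
\end{proof}

Friedman's interpretation of ZF \cite{Fri73b} assumes Collection, and Powell's
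\cite{Pow75} assumes double complements. Carneiro \cite{Car26} has recently
obtained the strength of ZF in type theory without choice, assuming excluded
middle. In Corollary \ref{strength}, the axioms added to \IZFR\ assert only the
existence of numbers and of subsets of sets already given.

\section{Extraction}\label{extraction}

\subsection{The existence properties}

The properties DP, NEP and TEP are usually established by normalization or by
a variant of realizability which keeps track of truth. For $\Th^r$ neither is
needed, because Theorem \ref{main} turns a verified realizer back into a proof.

\begin{thm}\label{properties}
Let $\Th = \IZFR + \Gamma$.
\begin{enumerate}[(1)]
\item If $\Th$ proves only true $\Sigma^0_1$ sentences, then $\Th^r$ has DP and NEP.
\item $\Th^r$ has TEP iff $\Th$ has TEP.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), suppose $\Th^r$ proves $\exists n.\ \phi(n)$. From a program for this
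sentence we obtain numerals $k, k'$ such that $\Th$ proves
\[
\exists n.\ k \cdot 0 \simeq n \land k' \cdot 0 \reals \phi(\ov{n}).
\]
By assumption, $k \cdot 0$ really converges to some $m$, and $\Th$ proves that
it does. So $\Th$ realizes the sentence $\phi(m)$, and $\Th^r$ proves it. This
is NEP. For DP, apply NEP to
$\exists n.\ (n = 0 \to \phi) \land (n \neq 0 \to \psi)$.

For (2), suppose first that $\Th$ has TEP and $\Th^r$ proves
$\exists x.\ \phi(x)$. For some numeral $k$, $\Th$ proves that there is a name
$a$ with $k \cdot 0 \reals \phi(a)$. Let $\delta$ define such a name. Then
$\Th^r$ proves that there is exactly one $a \in G$ with $\delta^G(a)$, and that
it is a $G$-name. By Lemma \ref{numbers} and Theorem \ref{truth}, it also
proves $\phi(\val(a))$. So $\val(a)$ is a definable witness.

Suppose next that $\Th^r$ has TEP and $\Th$ proves $\exists x.\ \theta(x)$.
Then $\Th^r$ proves $\exists x \in G.\ \theta^G(x)$. Let $\delta$ define a
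witness, and let $\delta'(x)$ say that $\delta(\check{x})$ is realizable. We
argue in $\Th$, which realizes the theorems of $\Th^r$. There is a name $a$
with $\delta(a)$ and $a \in G$ realizable, so $\delta'(|a|)$ holds by Lemma
\ref{checks}(3). If $\delta'(x)$ and $\delta'(y)$, then
$\check{x} \sim \check{y}$, so $x = y$. Finally, $\delta'(x)$ implies that
$\theta^G(\check{x})$ is realizable, so $\theta(x)$ holds by Lemma
\ref{groundtruth}.
\end{proof}

Thus RST has TEP by \cite{Myh73}, while RST with Collection lacks it by
\cite{FS85}. Nevertheless, all three properties are compatible with
Collection.

\begin{corollary}\label{hod}
Let $\mathsf{E}$ be RZF with the axiom $(V = \mathrm{HOD})^G$. Then
$\mathsf{E}$ extends \IZFC\ and has TEP. If ZF proves only true $\Sigma^0_1$
sentences, $\mathsf{E}$ also has DP and NEP.
\end{corollary}
\begin{proof}
We have $\mathsf{E} = \Th^r$ for $\Th = \mathrm{ZF} + (V = \mathrm{HOD})$. This
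theory has a definable well-ordering of the universe, so it has TEP. By
relativization to the constructible sets, it has the same arithmetical theorems
as ZF. Apply Theorem \ref{properties} and Corollary \ref{strength}.
\end{proof}

\subsection{HOL extraction}

The semantics of \cite{CM08} assigns to each closed HOL formula $\phi$ without
the choice operator a set $[\![\phi]\!] \subseteq 1$. If constructive HOL
proves $\phi$, then IZF proves $0 \in [\![\phi]\!]$. Our results add two things
to this.

First, the extraction procedure of \cite{CM08} uses the underlying set theory
only through its theorems and through DP, NEP and TEP. So it applies to proofs
in $\mathsf{E}$. Such proofs may use Collection, the three axioms, and the
translation to $G$ of any theorem of ZFC. In particular, they may use the
translated meaning of any theorem of full classical HOL.

Second, the method becomes complete. Suppose that a program has been written by
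hand and that ZFC proves it to realize $0 \in [\![\phi]\!]$. By Theorem
\ref{main}, the verification can be converted effectively into a proof of
$0 \in [\![\phi]\!]$ in RZF with the translated axiom of choice, a subtheory of
$\mathsf{E}$. Conversely, any proof in that subtheory yields a program verified
in ZFC. Thus the specifications obtainable by extraction are exactly those
obtainable by programming and classical verification.

\section{Conclusion}\label{conclusion}

We have shown that three principles of recursive mathematics account for all
of Kleene realizability in set theory. They imply that the universe is the
realizability universe over a definable inner model. The choice of a verifying
theory, constructive or classical, amounts to a choice of axioms for that
model, and it does not affect the three principles.

We have not determined the consistency strength of \IZFR\ itself, which remains
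open; see \cite{Moc08}. By Theorem \ref{main}, RST has the strength of \IZFR,
and identifying $\Box$ with double negation gives it the strength of ZF.
Whether this step is a real increase is the same problem in another form. We
also do not know whether (SH) can be restricted to sets of finite type without
losing completeness.

\end{document}
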